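\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\co{\colon\thinspace}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tight contact structures on principal circle bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a principal circle bundle over a closed manifold of even dimension at least four carries a universally tight invariant contact structure in every homotopy class of invariant almost contact structures. Such a structure therefore exists precisely when the base is stably almost complex, for instance over every oriented $4$-manifold. Tightness cannot be replaced by fillability. In each of these dimensions there is a bundle on which invariant contact structures exist but none is Liouville fillable, and over a suitable $4$-manifold none is even weakly fillable.
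\end{abstract}

\maketitle

\section{Introduction}
Invariant contact structures on principal $S^1$-bundles $M\to B$ were constructed over symplectic manifolds by Boothby and Wang~\cite{bw} and classified over surfaces by Lutz~\cite{lutz}. For a base of any even dimension, Ding and Geiges \cite[Proposition~3.6, Theorem~4.1]{dg} proved that such a structure exists if and only if $B$ splits into two weak fillings of one contact manifold, with symplectic classes dictated by the Euler class. Later work makes this criterion topological. If $B$ is stably almost complex, then $B\times S^1$ has an overtwisted contact structure~\cite{bem}, the hypersurface $B$ can be made convex~\cite{bchh}, and the resulting splitting serves for all bundles over $B$ by \cite[Corollary~5.1]{dg}.

That argument gives no tight contact structures. Over surfaces, tightness was analysed by Giroux~\cite{gi01}. In higher dimensions it has been studied for Bourgeois's contact structures \cite{bgm,az} and for neighbourhoods of convex hypersurfaces~\cite{avdek}. Non-fillable invariant examples appear in~\cite{cdk}.

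Here we prove that, for $\dim B\geq 4$, tightness imposes no further condition. Every homotopy class of invariant almost contact structures, on every bundle, contains a universally tight invariant contact structure (Theorem~\ref{thm:main}). So the symplectic hypothesis in the existence theorem of Ding and Geiges can be reduced to the necessary homotopical one, while its conclusion gains universal tightness (Corollary~\ref{cor:equiv}). The dividing set is produced by the proof and is not prescribed.

The main step is a tightness criterion (Proposition~\ref{prop:tight}). It applies when $B$ is a convex hypersurface in the boundary of a Liouville domain over which the bundle extends. Its proof uses the link between overtwistedness and the size of tubular neighbourhoods found by Niederkr\"uger and Presas~\cite{np} and by Casals, Murphy and Presas~\cite{cmp}. In Section~\ref{section:construct} we cut the required domain out of a cobordism of Eliashberg and Murphy~\cite{em} with an asymptotically holomorphic section. Such sections were used by Ajij, Chakraborty and Sen~\cite{acs} to dominate a given manifold by a Liouville fillable one. We fill the concave end by a page of a Giroux--Mohsen open book~\cite{gi02}, and we correct the convex end by surgery, following Bowden, Crowley and Stipsicz~\cite{bcs}.

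One might hope that the invariant contact structure can even be chosen fillable. In Section~\ref{section:fillings} we show that it cannot. For certain stably parallelisable $B$ of any even dimension at least four, no invariant contact structure on $B\times S^1$ has a semipositive weak filling (Theorem~\ref{thm:nofill}). For $\dim B=4$ this rules out all weak fillings.

\section{Conventions}
\label{section:conventions}
Throughout, $B$ is a closed, connected, oriented $2n$-manifold, and $M\to B$ is a principal $S^1$-bundle with generator $\partial_\theta$, connection form $\psi$ and curvature form $\omega=\rmd\psi$. We orient $M$ with the fibre direction first, and we omit pull-backs under projections from the notation. Contact structures are cooriented. They are \emph{tight} if they are not overtwisted in the sense of~\cite{bem}, and \emph{universally tight} if their lift to the universal cover is tight. Liouville domains and cobordisms are compact.

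An \emph{invariant almost contact structure} on $M$ is a pair $(a,w)$ of an invariant $1$-form and an invariant $2$-form with $a\wedge w^n>0$. The connection identifies $TM/S^1$ with $\R\oplus TB$, so the pair amounts to a non-degenerate $2$-form $\rmd s\wedge a+w$ on $\R^2\oplus TB$. Up to homotopy this is a complex structure on $\R^2\oplus TB$ inducing the given orientation. The map
\begin{equation}
\label{eqn:stable}
\mathrm{SO}(2n+2)/\mathrm{U}(n+1)\longrightarrow\mathrm{SO}/\mathrm{U}
\end{equation}
is $(2n+1)$-connected. Hence homotopy classes of invariant almost contact structures on $M$ correspond bijectively to those of stable almost complex structures on~$B$.

If $B$ is a hypersurface in a contact manifold, it is \emph{convex} if it has a neighbourhood $B\times[-1,1]$ with a contact form $\beta+u\,\rmd z$, where $\beta$ is a $1$-form and $u$ a function on~$B$. The zero set of $u$ is the \emph{dividing set}. The same term is used for an invariant contact form $\beta+u\psi$ on~$M$.

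We shall use the following results.
\begin{enumerate}
\item[(A)] Every almost contact structure on a closed manifold is homotopic to an overtwisted contact structure~\cite{bem}.
\item[(B)] Every closed oriented hypersurface in a contact manifold is isotopic to a convex one (Honda--Huang, see \cite{bchh,ep}).
\item[(C)] If $(N,\ker\alpha)$ is overtwisted, so is $(N\times D_R,\ker(\alpha+x\,\rmd y-y\,\rmd x))$ for every disc $D_R\subset\R^2$ of sufficiently large radius~\cite{cmp}.
\item[(D)] Consider a connected cobordism of dimension $2m\geq 6$ between non-empty contact manifolds, overtwisted at the negative end. Every almost symplectic structure on it that is compatible with both contact structures is homotopic to a Liouville cobordism structure \cite[Theorem~1.1]{em}.
\item[(E)] Consider a cobordism of dimension $2m\geq 6$ built on a contact manifold from handles of index at most~$m$. Every almost symplectic structure on it that is compatible with this contact structure is homotopic to a Weinstein structure with that negative end (Eliashberg, see \cite[Theorem~13.1]{ce}).
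\end{enumerate}

\section{A criterion for tightness}
\label{section:criterion}
Let $(Z,\lambda)$ be a connected Liouville domain of dimension $2n+2$, and let $B\subset\partial Z$ be a convex hypersurface, with $\beta$ and $u$ as above. Assume that $M\to B$ is the restriction of a principal $S^1$-bundle $L\to Z$.

\begin{prop}
\label{prop:tight}
For all sufficiently small $\eps>0$, the invariant form $\alpha_\eps=\beta+\eps u\psi$ defines a tight contact structure on~$M$. It is universally tight if $\pi_1(M)\to\pi_1(L)$ is injective.
\end{prop}

The idea is to embed $M$, with arbitrarily large neighbourhoods, into the boundary of a Liouville domain of dimension $2n+4$.

After scaling $\lambda$ and attaching a piece of the symplectisation of $\partial Z$, we may assume that $\lambda$ restricts to $\beta+u\,\rmd z$ on $B\times[-1,1]$. Pull $\psi$ back to $M\times[-1,1]$ and extend it to a connection form on~$L$. On $L\times\R$, with $p$ the coordinate on $\R$, set $\Lambda=\lambda+p\psi$. Along $\{p=0\}$ the form $\rmd\Lambda$ is non-degenerate, and its Liouville vector field $V$ is the horizontal lift of that of~$Z$. From $i_{\partial_\theta}\rmd\Lambda=-\rmd p$ we get $\rmd p(V)=\Lambda(\partial_\theta)=p$. So for small $\delta>0$, rounding the corners of $L\times[-2\delta,2\delta]$ gives a Liouville domain $\widehat{Z}$. Its boundary contains $M\times[-1,1]\times[-\delta,\delta]$ with the contact form
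\[ A=\beta+u\,\rmd z+p\psi. \]
We first lengthen the $z$-interval while keeping a uniform width in~$p$.

\begin{lem}
\label{lem:stretch}
For some $\delta'>0$ there is a contact embedding of $\bigl(M\times\R\times(-\delta',\delta'),\ker A\bigr)$ into $\partial\widehat{Z}$ that is the inclusion on $\{z=0\}$.
\end{lem}

\begin{proof}
Let $R_A$ be the Reeb vector field of~$A$. Since $i_{\partial_z}\rmd A=-\rmd u$, we have $\rmd u(R_A)=0$. Put $\kappa=u\,\rmd z(R_A)$ and $K=\max|\rmd z(R_A)|$, so that $|\kappa|\leq K|u|$.

Let $\chi(z)=1-z^2$, and let $Y$ be the contact vector field with $A(Y)=\chi u$. Then $L_YA=\chi'\kappa A$. Write $Y=\chi\partial_z+Y'$ with $Y'\in\ker A$. We find
\[ i_{Y'}\rmd A=\chi'(\kappa A-u\,\rmd z). \]
In particular, $Y'$ vanishes where $\chi'u$ does. Evaluating the identity on $Y'$, $\partial_\theta$ and $\partial_z$, we see that the flow of $Y$ satisfies
\[ \dot z=\chi,\qquad \dot p=\chi'\kappa p,\qquad \dot u=\chi'(\kappa-1)u. \]
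Each of $p$ and $u$ vanishes either identically or nowhere along a flow line. For $p\neq 0$ it follows that
\[ \frac{\rmd}{\rmd t}\log\frac{|p|}{1+K|u|}=\chi'\,\frac{\kappa+K|u|}{1+K|u|}. \]
On a flow line with $z(0)=0$ we have $z=\tanh t$. So the right-hand side is non-positive for $t\geq 0$ and non-negative for $t\leq 0$. Hence
\[ |p(t)|\leq(1+K\max|u|)\,|p(0)|. \]
Take $\delta'=\delta/(1+K\max|u|)$. The flow $\phi_t$ of $Y$ is then defined for all times on $M\times\{0\}\times(-\delta',\delta')$, and $(m,t,p)\mapsto\phi_t(m,0,p)$ is an injective local diffeomorphism. The pull-back of $\ker A$ under this map is invariant under translation in~$t$. At $t=0$ it equals $\ker(\beta+u\,\rmd t+p\psi)$, so it does everywhere.
\end{proof}

\begin{lem}
\label{lem:large}
Suppose $\eps>0$ and $\eps\max|u|<\delta'/2$. Then $\alpha_\eps$ is a contact form, and for every $R>0$ there is a contact embedding
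\[ \bigl(M\times D_R,\ker(\alpha_\eps+x\,\rmd y-y\,\rmd x)\bigr)\longrightarrow\partial\widehat{Z} \]
whose restriction to $M\times\{0\}$ is homotopic to the inclusion $M\subset L\subset\widehat{Z}$.
\end{lem}

\begin{proof}
Write $\rho_Q$ for the time $Q$ flow of~$\partial_\theta$. The map
\[ \Theta(m,Q,P)=\bigl(\rho_Q(m),\,-\eps Q,\,P+\eps u(m)\bigr) \]
embeds $M\times\R\times(-\delta'/2,\delta'/2)$ into $M\times\R\times(-\delta',\delta')$, and
\[ \Theta^*A=\beta-\eps u\,\rmd Q+(P+\eps u)(\psi+\rmd Q)=\alpha_\eps+P(\psi+\rmd Q). \]
The contact condition for this form along $\{P=0\}$ says that $\alpha_\eps$ is a contact form.

The forms $A_t=\alpha_\eps+P(t\psi+\rmd Q)$, $t\in[0,1]$, are therefore contact forms for small~$|P|$. The vector field in the proof of Gray stability for this family is independent of $Q$, and it vanishes on $\{P=0\}$ because $\dot A_t=P\psi$ does. Since $M$ is compact, its flow exists up to time $1$ on $\{|P|<c\}$ for some $c>0$. By Lemma~\ref{lem:stretch} we obtain a contact embedding of $\bigl(M\times\R\times(-c,c),\ker A_0\bigr)$ into~$\partial\widehat{Z}$.

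Finally, let $\varphi_t$ be the Reeb flow of $\alpha_\eps$, and choose $0<\nu<c/R$. The embedding $(m,x,y)\mapsto(\varphi_{-xy}(m),2y/\nu,\nu x)$ pulls $A_0$ back to
\[ \alpha_\eps-\rmd(xy)+2x\,\rmd y=\alpha_\eps+x\,\rmd y-y\,\rmd x. \]
The composite of all these maps sends $(m,0,0)$ to $(m,0,\eps u(m))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
An overtwisted contact manifold contains a plastikstufe~\cite{bem}, and the boundary of a Liouville domain does not~\cite{nied}. So tightness follows from (C) and Lemma~\ref{lem:large}.

The boundary of the universal cover of $\widehat{Z}$ contains no plastikstufe either. Indeed, the proof in~\cite{nied} uses compactness of the filling only to confine the Bishop discs. These discs have uniformly bounded area and boundary on the compact plastikstufe. The cover of the completion of $\widehat{Z}$ has bounded geometry, so the monotonicity lemma keeps them in a compact set.

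If $\pi_1(M)$ injects into $\pi_1(L)=\pi_1(\widehat{Z})$, the embeddings of Lemma~\ref{lem:large} lift to embeddings of $\widetilde{M}\times D_R$ into this boundary, where $\widetilde{M}$ is the universal cover of~$M$. By (C), the lifted contact structure on $\widetilde{M}$ is tight.
\end{proof}

\section{Constructing a tight invariant contact structure}
\label{section:construct}
We now show that the situation of the preceding section can always be arranged. This gives the main result.

\begin{thm}
\label{thm:main}
Let $M\to B$ be a principal $S^1$-bundle over a closed, connected, oriented manifold of dimension $2n\geq 4$. Every homotopy class of invariant almost contact structures on $M$ contains a universally tight $S^1$-invariant contact structure. For a given stable almost complex structure on $B$, one and the same dividing set can be used for all bundles over~$B$.
\end{thm}

We need quantitative transversality in the following form. Let $(C,\lambda)$ be a Liouville cobordism with contact structure $\xi$ on $\partial C=\partial_-C\sqcup\partial_+C$. Fix a compatible almost complex structure $J_C$ preserving~$\xi$. Let $E\to C$ be a Hermitian vector bundle with a unitary connection $\nabla^E$, and put $\nabla=\nabla^E-\rmi k\lambda$. A sequence $s_k$ of sections of $E$ is \emph{asymptotically holomorphic} with constant $K$ if
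\[ |\nabla^js_k|\leq Kk^{j/2}\quad(j\leq 2),\qquad |\nabla^j\overline{\partial}s_k|\leq Kk^{j/2}\quad(j\leq 1). \]
Let $\mathcal{D}$ be either $TC$ over $C$ or $\xi$ over~$\partial C$. The sequence is \emph{$\eta$-transverse along $\mathcal{D}$} if, for large $k$, the map $\nabla s_k|_{\mathcal{D}}$ has a right inverse of norm at most $1/(\eta\sqrt{k})$ wherever $|s_k|<\eta$.
\begin{enumerate}
\item[(F)] An asymptotically holomorphic sequence can be made $\eta$-transverse along $\mathcal{D}$, for some $\eta>0$, by adding an asymptotically holomorphic sequence with arbitrarily small constant.
\end{enumerate}
For $\mathcal{D}=TC$ this is the perturbation theorem of Donaldson~\cite{don} and Auroux~\cite{aur}, applied over the compact subset $C$ of its completion. For $\mathcal{D}=\xi$ see Mohsen \cite[Sections 2.2 and~2.3]{moh} and also~\cite{imp}. Manifolds with contact boundary were treated in this way by Presas~\cite{pre}.

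Part (iii) of the next lemma is a rank~$2$ version of the Giroux--Mohsen argument~\cite{gi02}.

\begin{lem}
\label{lem:slice}
Suppose that $\dim C\geq 8$, and that $E$ has complex rank $2$ and is trivial over~$\partial_-C$. Then $E$ has a section $s$, transverse to zero on $C$ and on $\partial C$, with the following properties.
\begin{enumerate}
\item[(i)] The form $\lambda$ makes $C'=s^{-1}(0)$ a Liouville cobordism with $\partial_\pm C'=C'\cap\partial_\pm C$.
\item[(ii)] The isomorphism $TC'\oplus E\cong TC|_{C'}$ given by $\nabla s$ respects the complex structures up to homotopy.
\item[(iii)] The contact manifold $\partial_-C'$ bounds a Liouville domain $W$, and the inclusion $\partial_-C'\subset\partial_-C$ extends continuously over~$W$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\nabla^E$ to be trivial near $\partial_-C$, and write sections there as $s=(s^1,s^2)$. Apply (F) to the trivial line bundle with $\mathcal{D}=\xi$. Multiply the resulting sequence by a fixed cut-off function equal to $1$ near $\partial_-C$, and use it as the first component of an asymptotically holomorphic sequence in~$E$. Now apply (F) twice more, each time with a constant so small that the transversality already achieved survives. We get a sequence $s=s_k$ and an $\eta>0$ such that $s$ is $\eta$-transverse along $TC$ and along $\xi$, and $s^1$ is $\eta$-transverse along $\xi$ over~$\partial_-C$. Let $k$ be large.

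On $C'$, the linear homotopy from $\nabla s$ to its complex linear part consists of surjections with almost $J_C$-invariant, hence symplectic, kernels. The same holds for the restrictions to~$\xi$. So $C'$ is symplectic, $\partial C'$ is contact, and their symplectic and contact orientations agree with their orientations as zero sets. This proves (i) and~(ii).

Likewise, $N=\{s^1=0\}\cap\partial_-C$ is a closed contact submanifold, with contact structure $\xi_N$, say. If $R$ is the Reeb vector field of $\partial_-C$, that of $N$ is $R_N=R+v$. Here $v$ lies in the symplectic complement of $\xi_N$ in $\xi$ and is determined by $\nabla_vs^1=-\nabla_Rs^1$. By the transversality of $s^1$, the vector $v$ is bounded independently of~$k$. The function $h=s^2|_N$ therefore satisfies
\begin{equation}
\label{eqn:reeb}
\rmd h(R_N)=\rmi kh+O(\sqrt{k}).
\end{equation}

On $\xi$ we have $\nabla=\rmd$. So by the transversality of $s$, each $t\in[0,\eta/2]$ is a regular value of $h$, and $h^{-1}(t)$ is a contact submanifold. By Gray stability, $\partial_-C'=h^{-1}(0)$ is isotopic through contact embeddings to $h^{-1}(\eta/2)$.

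Write $h=x+\rmi y$ and set $W=\{y=0,\ x\geq\eta/2\}\subset N$. By \eqref{eqn:reeb} we have $\rmd y(R_N)>0$ on~$W$. Thus $W$ is a compact hypersurface in $N$, with boundary $h^{-1}(\eta/2)$, on which $\rmd\lambda$ is symplectic. The contact orientations $o_N$, $o_{\partial W}$ and the symplectic orientation $o_W$ are related by
\[ \rmd y\wedge o_W=o_N=\rmd x\wedge\rmd y\wedge o_{\partial W}. \]
Hence $o_W=-\rmd x\wedge o_{\partial W}$. So the contact orientation of $\partial W$ is its boundary orientation, and $(W,\lambda)$ is a Liouville domain.
\end{proof}

\begin{lem}
\label{lem:domain}
Let $n\geq 2$, and let $J$ be a complex structure on $\R^2\oplus TB$. There is a connected Liouville domain $Z$ with $\partial Z=B\times S^1$ such that the projection $\partial Z\to B$ extends to a map $r\co Z\to B$, and such that the complex structure on $TZ|_{B\times\{1\}}=\R^2\oplus TB$ is homotopic to~$J$.
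\end{lem}

\begin{proof}
Let $F$ be a Hopf surface blown up at one point. This is a closed complex surface of Euler characteristic~$1$, so it has a vector field $v_F$ with a single zero, non-degenerate and of index~$+1$. Regard $J$ as an almost complex structure on $B\times D^2$, and give $B\times D^2\times F$ the product structure. Remove an open ball to obtain a cobordism $C$ from a sphere to $N_1\times F$, where $N_1=B\times S^1$. By (A) and (D), there is a Liouville cobordism structure on $C$ in the homotopy class of this almost complex structure.

Apply Lemma~\ref{lem:slice} to the pull-back $E$ of $TF$. After scaling and inserting a piece of symplectisation, we can glue $W$ to $C'$. The result is a Liouville domain $Z_0$ of dimension $2n+2$ with boundary $N_0\subset N_1\times F$. By (iii), the projection $N_0\to B$ extends over~$Z_0$.

Choose a transverse section of $E$ over $[0,1]\times N_1\times F$ that equals $s$ at one end and $v_F$ at the other. Its zero set $X$ is a cobordism from $N_0$ to a copy of~$N_1$. The projection $f\co X\to N_1$ is the identity on that copy. Write $\tau$ for the complex vector bundle $T(B\times D^2)|_{N_1}=\R\oplus TN_1$. The derivative of the section gives an isomorphism
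\[ TX\oplus E\cong f^*\tau\oplus E. \]
Adding a complex bundle complementary to $E$, we get a stable isomorphism $b$ from $TX$ to $f^*\tau$, and hence a stable complex structure on~$X$. Over $N_0$ this structure is homotopic to the one coming from $Z_0$, by~(ii). Over $N_1$ it is homotopic to that of $\tau$, since the derivative of $v_F$ at its zero is a fixed linear map of positive determinant.

By surgeries in the interior of $X$ that retain $f$ and $b$, we can make $f$ an $(n+1)$-connected map \cite[Theorem~1.2]{wall}. Then $\pi_j(N_1)\to\pi_j(X)$ is bijective for $j\leq n$, so the pair $(X,N_1)$ is $n$-connected. As $n\leq\dim X-4$, the cobordism can be built on $N_1$ without handles of index at most $n$ \cite[Theorem~3]{wall71}. Dually, it is built on $N_0$ from handles of index at most $n+1$. By the connectivity of \eqref{eqn:stable}, the stable complex structure on $X$ comes from an almost complex structure extending that of~$Z_0$. Now (E) makes $Z=Z_0\cup X$ a Liouville domain. On $X$ we define $r$ as $f$ followed by the projection to~$B$.
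\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ represent the given homotopy class, and take $Z$ and $r$ from Lemma~\ref{lem:domain}. By (B) we may assume that $B=B\times\{1\}$ is convex, with contact form $\beta+u\,\rmd z$ nearby and $\partial_z$ positively transverse to~$B$. After a homotopy, $r$ is a smooth retraction onto~$B$. None of this depends on the bundle.

The bundle $L=r^*M$ extends $M$ and retracts onto it, so $\pi_1(M)\to\pi_1(L)$ is injective. By Proposition~\ref{prop:tight}, the form $\alpha_\eps=\beta+\eps u\psi$ defines a universally tight invariant contact structure for small $\eps>0$. Its dividing set is $\{u=0\}$.

To determine the homotopy class, identify $TM/S^1$ with $\R\oplus TB$ so that $\eps\psi$ corresponds to~$\rmd z$. This is homotopic to the identification in Section~\ref{section:conventions}. The pair $(\alpha_\eps,\rmd\alpha_\eps)$ becomes
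\[ (\beta+u\,\rmd z,\ \rmd\beta+\rmd u\wedge\rmd z+\eps u\omega). \]
As $\eps\to 0$ this converges to the almost contact structure of $\partial Z$ along $B$, which represents~$J$.
\end{proof}

\section{Examples}
\subsection{Which bundles occur}
By Section~\ref{section:conventions}, an invariant contact structure on $M$ makes $B$ stably almost complex. Together with Theorem~\ref{thm:main} this gives a complete answer to the existence question.

\begin{cor}
\label{cor:equiv}
For a principal $S^1$-bundle $M\to B$ with $\dim B=2n\geq 4$, the following are equivalent.
\begin{enumerate}
\item[(i)] $B$ is stably almost complex.
\item[(ii)] $M$ carries an invariant contact structure.
\item[(iii)] $M$ carries a universally tight invariant contact structure.\qed
\end{enumerate}
\end{cor}

An oriented $4$-manifold has a $\mathrm{spin}^c$ structure and is therefore stably almost complex. So we can sharpen \cite[Corollary~5.2]{dg}.

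\begin{cor}
Every principal $S^1$-bundle over a closed, oriented $4$-manifold carries a universally tight invariant contact structure.\qed
\end{cor}

\subsection{Bundles over surfaces}
Theorem~\ref{thm:main} is false for $n=1$. On $B\times S^1$, the Euler class of an invariant plane field can take any even value on $[B]$, whereas only finitely many values occur for tight contact structures~\cite{el92}.

Surfaces also show that the bundle has to extend over $Z$ in Proposition~\ref{prop:tight}. The round $2$-sphere in $S^3=\partial D^4$ is convex with connected dividing set. The corresponding invariant contact structures are overtwisted for all Euler numbers of one sign \cite[Section~4]{gi01}.

\subsection{Surgery on a torus}
\label{subsection:torus}
Let $n\geq 2$. In $T^{2n}$ choose disjoint circles representing twice the standard generators of the fundamental group, and perform framed surgery on them. The resulting manifold $B_n$ is stably parallelisable, with fundamental group $\Z_2^{2n}$.

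The group $H^1(\,\cdot\,;\Z_2)$ of the trace of the surgeries restricts isomorphically to both ends. So, as for the torus, the product of the elements of any basis of $H^1(B_n;\Z_2)$ is non-zero. Two distinct non-zero classes are part of a basis, so their product is non-zero too. Thus $B_n$ satisfies the hypotheses of both Theorem~\ref{thm:main} and the theorem below.

\section{Weak fillings}
\label{section:fillings}
Following \cite{mnw}, a compact symplectic manifold $(Z,\Omega)$ with oriented boundary $M$ is a \emph{weak filling} of $(M,\ker\alpha)$ if $\alpha\wedge(\Omega|_{TM}+t\,\rmd\alpha)^n>0$ for all $t\geq 0$. It is \emph{semipositive} if no spherical class of positive area has $2-n\leq c_1<0$. This holds for all Liouville fillings, and for all fillings if $n=2$.

\begin{thm}
\label{thm:nofill}
Let $\dim B=2n\geq 4$, and suppose that
\begin{enumerate}
\item[(a)] $H^1(B;\R)=0$;
\item[(b)] any two distinct non-zero classes in $H^1(B;\Z_2)$ have non-zero product;
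\item[(c)] some product of $2n$ classes in $H^1(B;\Z_2)$ is non-zero.
\end{enumerate}
Then no $S^1$-invariant contact structure on $M=B\times S^1$ has a semipositive weak filling.
\end{thm}

The proof sweeps out a filling by holomorphic spheres, a method that goes back to McDuff~\cite{mcd}. The spheres come from a cut like the one used for Giroux domains in~\cite{mnw}. For related results over surfaces see~\cite{lvw}.

Let $\alpha=\beta+u\,\rmd\theta$ be an invariant contact form. By \cite[Section~3]{dg}, the dividing set $\Gamma$ is a regular level of $u$ with contact form $\beta_0=\beta|_{T\Gamma}$, and $\lambda_\pm=\beta/|u|$ are Liouville forms on $W_\pm=\{\pm u>0\}$. By Stokes's theorem, $\Gamma\neq\emptyset$. Near $\Gamma$, the kernel of $\rmd\beta|_{\ker\beta}$ is a line field transverse to $\Gamma$ whose flow preserves $\ker\beta$. After multiplying $\alpha$ by a positive function on $B$, we may therefore assume that
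\[ \{|u|\leq 1\}=\Gamma\times[-1,1],\quad\text{with}\quad\alpha=\beta_0+u\,\rmd\theta\ \text{ there.} \]
Then $(W_\pm,\lambda_\pm)$ has the cylindrical end $([1,\infty)\times\Gamma,t\beta_0)$, where $t=1/|u|$.

Suppose that $(Z,\Omega)$ is a connected semipositive weak filling. By (a), we can write $\Omega|_{TM}+\rmd\gamma=\sigma$ with $\sigma$ a closed $2$-form on~$B$. We choose $\sigma$ to be pulled back from $\Gamma$ on $\Gamma\times[-1,1]$. As in \cite{mnw}, attach to $Z$ the end $[0,\infty)\times M$ with the form $\Omega|_{TM}+\rmd(t\alpha+\rho(t)\gamma)$. This is symplectic if $\rho$ rises from $0$ to $1$ slowly and at large values of~$t$. Dividing the form and the coordinate $t$ by a large constant, we may assume that the form on $[1,\infty)\times M$ is $\sigma+\rmd(t\alpha)$, with $\sigma$ as small as we wish.

On this end the circle action has moment map $\mu=tu$. Fix $c>1+\max|u|$. Remove $\{|\mu|>c\}$ and collapse the orbits in $\{\mu=\pm c\}$. This symplectic cut~\cite{ler} is a connected symplectic manifold $X$ without boundary. For the form $\rmd(t\alpha)$, the following subsets of $X$ are symplectic products:
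\[ \EE=\{t\geq c\}=([c,\infty)\times\Gamma)\times S^2,\qquad \NN_\pm=\{\pm\mu\geq c-1\}=W_\pm\times D_\pm. \]
Here $S^2$ has cylindrical coordinates $(\mu,\theta)$, and $D_\pm$ are discs about its poles. Indeed, on $\EE$ we have $t\alpha=t\beta_0+\mu\,\rmd\theta$. On $\NN_\pm$ we have $t\alpha=|\mu|\lambda_\pm+\mu\,\rmd\theta$, and the Liouville flow of $W_\pm$ for time $\log|\mu|$ absorbs the factor~$|\mu|$. The product structures agree on the overlaps, and $X\setminus\EE$ is relatively compact. Write $S_\pm=\{\mu=\pm c\}\cong W_\pm$. The $S^2$-factors in $\EE$ will be called \emph{fibres}.

Define $j\co B\to X$ by sending $x$ to the point over $x$ with $\theta=0$ and $t=\min\{2c,c/|u(x)|\}$. Its image consists of $S_\pm\cap\{t\leq 2c\}$, joined by one meridian of each fibre in $\{t=2c\}$. From now on homology, cohomology and degrees are taken modulo~$2$, except for the classes and intersection numbers of holomorphic spheres.

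\begin{lem}
\label{lem:spheres}
In this situation the following hold.
\begin{enumerate}
\item[(i)] $\Gamma$ is connected.
\item[(ii)] The restriction maps $H^1(X)\to H^1(S_\pm)$ are surjective.
\item[(iii)] $j^*(a_1\cdots a_{2n})=0$ for all $a_1,\dots,a_{2n}\in H^1(X)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose compatible almost complex structures on $W_\pm$ that are cylindrical and equal on the ends. Their products with the complex structure of $S^2$ define an almost complex structure on $\EE\cup\NN_+\cup\NN_-$, which is tame if $\sigma$ is small. Extend it to a generic tame structure on~$X$. We use the standard transversality and compactness theorems from \cite[Chapters 3, 5 and~6]{ms}.

By the maximum principle, a non-constant holomorphic sphere meeting $\{t>c\}$ covers a fibre. There are no non-constant spheres in~$\NN_\pm$. A sphere with an open piece in $\{t=c\}$ is tangent to the fibres there, and covers one by unique continuation. So every simple sphere other than a fibre passes through the region where the almost complex structure is generic. The fibres are regular and have $c_1=2$.

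Let $\mathsf{A}$ be the class of the fibres over one component of~$\Gamma$. It has intersection number $1$ with each of the complex hypersurfaces $S_\pm$, which contain no spheres. By positivity of intersections, every stable sphere in this class meets $S_\pm$ transversely in a single point, which we call $f_\pm$. The smooth unparametrised spheres of class $\mathsf{A}$ are simple and form a $2n$-manifold~$\MM$. Let $\UU\to\MM$ be the space of such spheres with one marked point, and $\ev\co\UU\to X$ the evaluation map.

Consider a nodal curve of class~$\mathsf{A}$. It contains no fibre, since all fibres have the area of~$\mathsf{A}$. Its multiply covered or repeated components avoid $S_\pm$, so they are homotopic into~$Z$. By semipositivity and regularity they have $c_1\geq 0$. The underlying simple stable curve therefore has $c_1\leq 2$ and at least two components. Such curves form countably many manifolds of dimension at most $2n-2$, the \emph{nodal strata}. By Gromov compactness, $\ev$ and $f_\pm\co\MM\to S_\pm$ are proper over the complements of compact sets of codimension at least~$2$. So they have a degree over each component of the target.

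(i) The degree of $\ev$ is $1$, as one sees on the end of $X$ used to define~$\mathsf{A}$. Hence spheres of class $\mathsf{A}$ pass through all ends, that is, all fibres represent~$\mathsf{A}$. Each component of $S_\pm$ meets some fibre, and so has intersection number $1$ with~$\mathsf{A}$. It follows that $W_\pm$ are connected and that $f_\pm$ have degree~$1$. By (a), $\Gamma$ is connected.

(ii) We show that $H_1(S_+)\to H_1(X)$ is injective; the other sign is the same. Let $\ell\subset S_+$ be a closed curve bounding a compact surface $\Sigma$ mapped to $X$, and let $a\in H^1(S_+)$. We may assume that $\ell$ is transverse to $f_+$ and misses the nodal curves. Then $\ell$ is transverse to $\ev$, because the spheres are transverse to~$S_+$. Make $\Sigma$ transverse to $\ev$ and to the evaluation maps of the nodal strata.

The fibre product $\Sigma'$ of $\Sigma$ and $\UU$ over $X$ is a surface, and $f_+$ maps its compact boundary to $\ell$ with degree~$1$. The values of $f_+$ on the nodal curves that meet $\Sigma$ form a countable set. So we can choose a properly embedded hypersurface $H\subset S_+$ dual to $a$ that misses this set and is transverse to $f_+$ on $\Sigma'$ and on~$\partial\Sigma'$. By Gromov compactness, the preimage of $H$ in $\Sigma'$ is a compact $1$-manifold. Counting its boundary points gives $a(\ell)=0$. As $a$ was arbitrary, $\ell$ is null-homologous in~$S_+$.

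(iii) Let $V$ be the sum of the Euclidean line bundles on $X$ with first Stiefel--Whitney classes $a_1,\dots,a_{2n}$. It is flat, and $w_{2n}(V)=a_1\cdots a_{2n}$. Over $\EE$ it is pulled back from~$\Gamma$. Since $\dim\Gamma<2n$, it has a nowhere zero section there that is also pulled back from~$\Gamma$. Extend this over $S_+\cup S_-$, and perturb it slightly on a compact set to a generic section~$v$. Then $\langle j^*w_{2n}(V),[B]\rangle$ is the number of zeros of $v$ on $S_+\cup S_-$.

Parallel transport along the spheres identifies $f_+^*V$ with $f_-^*V$ over~$\MM$. For generic $v$, the section
\[ (1-\tau)f_+^*v+\tau f_-^*v,\qquad\tau\in[0,1], \]
over $\MM\times[0,1]$ is transverse to zero, also at $\tau=0,1$. We claim that its zero set is compact. There are no zeros on the fibres. A sequence of zeros converging to a nodal curve would give a solution of
\[ (1-\tau)v(f_+)+\tau\,Tv(f_-)=0 \]
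on a nodal stratum, with $T$ one of the finitely many isometries $V_{f_-}\to V_{f_+}$ that respect the line bundles. These are $2n$ equations on a manifold of dimension at most $2n-1$, so for generic $v$ they have no solution. This proves the claim.

Thus $f_+^*v$ and $f_-^*v$ have the same number of zeros modulo~$2$. As $f_\pm$ have degree~$1$, the number of zeros of $v$ on $S_+\cup S_-$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nofill}]
Let $B_\pm=\{\pm u\geq 0\}$ and $a\in H^1(B)$. The map $j|_{B_\pm}$ is homotopic to a homotopy equivalence onto~$S_\pm$. By Lemma~\ref{lem:spheres}(ii), there are classes $a_\pm\in H^1(X)$ such that $b_\pm=a-j^*a_\pm$ vanishes on~$B_\pm$. Then $b_+b_-=0$. By (b), either one of these classes is zero or $b_+=b_-$. In the second case the class vanishes on both $B_+$ and $B_-$, so it is zero because $\Gamma$ is connected. In both cases $a$ lies in the image of~$j^*$. Now Lemma~\ref{lem:spheres}(iii) contradicts~(c).
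\end{proof}

With the manifolds of Section~\ref{subsection:torus} we see that `universally tight' cannot be replaced by `fillable' in Corollary~\ref{cor:equiv}.

\begin{cor}
For every $n\geq 2$, the bundle $B_n\times S^1$ carries universally tight invariant contact structures, but no Liouville fillable invariant contact structure. On the $5$-manifold $B_2\times S^1$ no invariant contact structure is weakly fillable.\qed
\end{cor}

\begin{rem}
For $n\geq 3$ the argument does not exclude weak fillings that fail to be semipositive.
\end{rem}

\end{document}
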